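\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sharp rates of convergence to Barenblatt solutions]{Sharp Rates of Convergence to Barenblatt Solutions\\ for Doubly Non-Linear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate at which non-negative solutions to
\[
\partial_tu^q-\Div\big(|Du|^{p-2}Du\big)=0\quad\text{in }\R^N\times(0,\infty),\ N\ge2,
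\]
approach the Barenblatt solution, in the range $\frac{p-1}{p}<q<\frac{N(p-1)}{(N-p)_+}$, $q\ne p-1$. This includes the parabolic $p$-Laplace equation for all $p>\frac{2N}{N+1}$, $p\neq 2$. Although the center of mass need not be conserved, every solution selects an asymptotic center. Around it, the rate is either $1/t$ or an explicit slower power generated by a quadrupole mode. The estimates hold in relative error for fast diffusion, locate the free boundary for slow diffusion, and extend to the gradient. The proof combines a time-insensitive Harnack inequality and Schauder estimates for the parabolic $p$-Laplace equation with three one-dimensional comparison arguments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Large time behavior for doubly non-linear parabolic equations}

A substance that spreads by non-linear diffusion gradually forgets its initial distribution, until only its total mass remains visible. We study the speed of this process for the Cauchy problem
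\begin{equation}\label{eq}
\partial_tu^q-\Div\big(|Du|^{p-2}Du\big)=0\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_o\ge0,
\end{equation}
where $p>1$ and $q>0$. The porous medium equation corresponds to $p=2$, and the parabolic $p$-Laplace equation to $q=1$. Set
\[
p'=\frac p{p-1},\qquad \kappa=\frac1{p-1}-\frac1q,\qquad \frac1\beta=p-N(p-1)\kappa .
\]
If $\beta>0$, the mass $M=\int u_o^q\,dx$ is conserved. For $\kappa\ne0$, the solution issuing from a point mass is the \emph{Barenblatt solution} $\B_M$, given by
\[
\B_M^q(x,t)=R^{-N}\,\V\Big(D_M+\tfrac1{p'}\big|\tfrac xR\big|^{p'}\Big),\qquad
R=\Big(\frac t\beta\Big)^{\beta},\qquad \V(z)=(q\kappa z)_+^{-1/\kappa}.
\]
The constant $D_M$ has the sign of $\kappa$ and is determined by $M$. In the \emph{slow diffusion} regime $q<p-1$, the support of $\B_M$ is a ball whose radius $r_M(t)$ is a multiple of $t^\beta$. In the \emph{fast diffusion} regime $q>p-1$, $\B_M$ is positive and has an algebraic tail.

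For $p=2$ the convergence of $u$ to $\B_M$ is understood in great detail. Denzler \& McCann \cite{DM} computed the spectrum of the linearized flow. Sharp non-linear rates are due, among others, to Carrillo \& V\'azquez \cite{CV}, Kim \& McCann \cite{KM}, Denzler \& Koch \& McCann \cite{DKM} and Seis \cite{Se}. The answer there is $t^{-\min\{1,2\beta\}}$, once $\B_M$ is placed at the conserved center of mass.

Much less is available for $p\ne2$. Convergence goes back to Kamin \& V\'azquez \cite{KV}. Entropy methods give algebraic rates \cite{DD,Ag,ABC}, and convergence in relative error for the singular $p$-Laplace equation is studied in \cite{BSS,BCS}. To the best of our knowledge, the optimal rate has remained open for non-radial solutions. There are two obstacles. No conservation law indicates where the Barenblatt solution should be centered. Moreover, the equation degenerates at the maximum of $\B_M$, so that linearizing it requires precise information on $Du$. More details on the literature are given in Section~\ref{S:lit}.

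Our aim is to determine this rate. We take the required gradient information from the method of B\"ogelein, Duzaar, Gianazza, Liao \& Scheven \cite{BDGLS}. Their idea is that on an intrinsic cylinder where $u$ is pinched between two multiples of one value, $u^q$ solves a $p$-Laplace equation with H\"older continuous coefficient, to which Schauder estimates apply.

\subsection{The main asymptotic theorem}

Throughout we assume
\begin{equation}\label{range}
N\ge2,\qquad \frac{p-1}p<q<\frac{N(p-1)}{(N-p)_+},\qquad q\ne p-1 .
\end{equation}
The conditions on $q$ say that $\kappa>-1$, $\beta>0$ and $\kappa\neq0$. The datum $u_o\not\equiv0$ is non-negative and bounded, and
\begin{equation}\label{data}
\begin{cases}
u_o\text{ has compact support}&\text{if }q<p-1,\\
u_o(x)\le C|x|^{-\frac p{q+1-p}}&\text{if }q>p-1.
\end{cases}
\end{equation}
The second condition is necessary, at positive times, for the relative error to be finite. Let $\lambda_2>1$ be the positive root of
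\begin{equation}\label{lambda2}
\lambda^2+\big(N(p-1)-p\big)\lambda=2N(p-1),
\qquad\text{and put}\qquad \alpha=\min\{1,\beta\lambda_2\}.
\end{equation}

\begin{theorem}\label{T:main}
Assume \eqref{range}--\eqref{data}. There are $x_*\in\R^N$ and $C>0$ such that the following holds for all large $t$, with $\B_*(x,t)=\B_M(x-x_*,t)$.
\begin{enumerate}
\item[(i)] If $q>p-1$, then
\[
\sup_{x\in\R^N}\bigg|\frac{u(x,t)}{\B_*(x,t)}-1\bigg|\le Ct^{-\alpha}.
\]
\item[(ii)] If $q<p-1$, then
\[
\B_{M-Ct^{-\alpha}}(x-x_*,t)\le u(x,t)\le \B_{M+Ct^{-\alpha}}(x-x_*,t).
\]
\item[(iii)] For every $\eta\in(0,1)$ we have $|Du-D\B_*|\le C_\eta t^{-\alpha}|D\B_*|$ on the set where $|x-x_*|\ge\eta t^\beta$ and, if $q<p-1$, also $|x-x_*|\le(1-\eta)r_M(t)$.
\end{enumerate}
In particular $\|u^q(\cdot,t)-\B_*^q(\cdot,t)\|_{L^1}\le Ct^{-\alpha}$. For an arbitrary fixed center in place of $x_*$, the same statements hold with $\min\{1,\beta\}$ in place of $\alpha$.
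\end{theorem}

The exponent cannot be improved, even in $L^1$ and with a moving center.

\begin{theorem}[Optimality]\label{T:sharp}
Assume \eqref{range}. There is a datum satisfying \eqref{data} for which
\[
\liminf_{t\to\infty}\ t^{\alpha}\inf_{z\in\R^N}\big\|u^q(\cdot,t)-\B_M^q(\cdot-z,t)\big\|_{L^1}>0 .
\]
\end{theorem}

For the parabolic $p$-Laplace equation the result reads as follows.

\begin{corollary}\label{C:p}
Let $q=1$ and $N\ge2$, so that $1/\beta=N(p-2)+p$. If $\frac{2N}{N+1}<p<2$, the optimal rate is $1/t$. If $p>2$, it is $t^{-\beta\lambda_2}$, and the free boundary lies within distance $Ct^{-\beta(\lambda_2-1)}$ of the sphere $\partial B_{r_M(t)}(x_*)$.
\end{corollary}

\begin{remark}
For $p=2$ we have $\lambda_2=2$ and recover the known exponent. In general $\lambda_2$ is irrational: for $N=2$, $p=3$, $q=1$ one finds $\alpha=(\sqrt{33}-1)/10$. We do not treat $N=1$, $q=p-1$ or $q\le\frac{p-1}p$. The last restriction is needed at the free boundary in Lemma~\ref{L:super}.
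\end{remark}

Let us outline the proof. In self-similar variables we measure the error $g$ in the pressure by a weighted supremum norm $E$. First we show that $E\to0$. For fast diffusion, the Harnack inequality of \cite{BDGLS} supplies the lower bound on the tail. Next, we apply the pinching and Schauder argument of \cite{BDGLS} on intrinsic cylinders adapted to $\B_M$. These shrink near its maximum and its free boundary, and grow at infinity. The outcome is that $g$ solves a linear equation up to a quadratic error, except in layers of width comparable to $E$.

We then split $g$ into its radial part, its dipole part and the remainder. Each part yields a scalar quantity that obeys a maximum principle in one variable. Singular super-solutions show that the layers contribute only $E^{1+\vartheta}$, for some $\vartheta>0$. Finally, non-linear barriers carry the improved bound back into the layers, and the argument is iterated.

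\section{Technical preliminaries}

\subsection{Notation}

Constants $\gamma$ depend only on $N,p,q$, unless stated otherwise, and $a\simeq b$ means $\gamma^{-1}b\le a\le\gamma b$. Constants $C$ may depend on $u_o$. We write $A(\xi)=|\xi|^{p-2}\xi$.

The scaling $u\mapsto k^{p/(q+1-p)}u(kx,t)$ preserves the equation and changes the mass. Hence we may assume $D_M=\sign\kappa$, and we write $\B=\B_M$. Introduce
\[
y=x/R,\qquad \tau=\ln R,\qquad v=R^Nu^q,\qquad P=\frac{v^{-\kappa}}{q\kappa},
\]
so that $v=\V(P)$. Then \eqref{eq} becomes the autonomous equation
\begin{equation}\label{eq-v}
\partial_\tau v+\Div\big(v\,(A(DP)-y)\big)=0 .
\end{equation}
Where $v>0$, the pressure $P$ satisfies
\begin{equation}\label{eq-P}
\partial_\tau P=\mathcal F(P):=\kappa P\Div\big(A(DP)-y\big)-DP\cdot\big(A(DP)-y\big).
\end{equation}
We use the abbreviations
\[
s=\frac{|y|^{p'}}{p'},\quad \omega=\frac y{|y|},\quad n=\frac N{p'},\quad h=1+s\sign\kappa,\quad d=\min\{s,h,1\}.
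\]
The Barenblatt solution corresponds to $P_o=s+\sign\kappa$ and $v_o=\V(P_o)$. Observe that $A(Ds)=y$, $\kappa P_o=|\kappa|h$ and $1/\beta=p(1-\kappa n)$. The function $d$ vanishes at the origin and at the free boundary of $v_o$. We put $g=P-P_o$ and
\[
E(\tau)=\inf\Big\{\eps>0:\ \V\big(P_o+\eps(1+s)\big)\le v(\cdot,\tau)\le\V\big(P_o-\eps(1+s)\big)\ \text{a.e.}\Big\}.
\]

With $\mathbb M=A'(Ds)=|y|^{2-p'}\big(I+(p-2)\,\omega\otimes\omega\big)$, the linearization of $\mathcal F$ at $P_o$ is
\begin{align*}
Lg&=|\kappa|h\Div(\mathbb M Dg)-Ds\cdot\mathbb MDg\\
&=|\kappa|h\Big[p\,(s\,\partial_s^2g+n\,\partial_sg)+\frac{\Delta_\omega g}{p's}\Big]-p\,s\,\partial_sg .
\end{align*}
Let $L_\ell$ be the operator in $s$ obtained by replacing $\Delta_\omega$ with $-\ell(\ell+N-2)$. Then
\begin{equation}\label{power}
\frac{L_\ell\, s^{\lambda/p}}{s^{\lambda/p}}=-\lambda+\frac{|\kappa|h}{ps}\Big[\lambda^2+\big(N(p-1)-p\big)\lambda-(p-1)\ell(\ell+N-2)\Big].
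\end{equation}
The bracket vanishes for $(\ell,\lambda)=(1,1)$ and for $(\ell,\lambda)=(2,\lambda_2)$. We set $\lambda_*=\min\{1/\beta,\lambda_2\}$, so that $e^{-\lambda_*\tau}\simeq t^{-\alpha}$.

\subsection{Notion of solution and auxiliary results}\label{S:sol}

Weak solutions are understood locally as in \cite[Definition~4.1]{BDGLS}. The solution of \eqref{eq} is the bounded weak solution with $u^q\in C([0,\infty);L^1(\R^N))$. Its existence, uniqueness, conservation of mass and, for $q<p-1$, finite speed of propagation are classical; see \cite{Ts} and \cite[Chapter~11]{Va}. Continuity is a delicate matter in part of the slow range \cite{CHSL}, and we do not assume it.

For a sub-solution $u_1$ and a super-solution $u_2$, Otto's doubling of the time variable (\cite{Ot}, see also \cite[\S4.5]{BDGLS}) gives Kato's inequality
\[
\partial_t(u_1^q-u_2^q)_+\le\Div\big(\chi_{\{u_1>u_2\}}(A(Du_1)-A(Du_2))\big)
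\]
in distributions. Consequently an initial ordering persists in any region near whose lateral boundary it is known to hold. Infinity causes no difficulty. For slow diffusion the supports are compact. For fast diffusion, \cite[Lemma~7.4]{BDGLS} implies $\varrho^{-1}\int_0^T\!\int_{B_\varrho}|Du|^{p-1}\to0$ as $\varrho\to\infty$, and the same is evident for the explicit barriers below.

We need two further results of \cite{BDGLS}. The first is a consequence of Theorem~1.11 there, read for the upper semicontinuous representative.

\begin{theorem}[Time-insensitive Harnack inequality]\label{T:H}
Let $p-1<q<\frac{N(p-1)}{(N-p)_+}$, and let $u\ge0$ solve the equation in $\R^N\times(0,2)$. If $b=u(x_o,1)>0$, then
\[
\gamma^{-1}b\le u(x,1)\le\gamma b\qquad\text{for }|x-x_o|\le\gamma^{-1}b^{-\frac{q+1-p}p}.
\]
\end{theorem}

The second is contained in \cite[Theorem~1.14]{BDGLS} and holds for every $p>1$.

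\begin{theorem}[Schauder estimate]\label{T:S}
Let $|V|\le1$ solve $\partial_tV=\Div(a\,|DV|^{p-2}DV)$ in a cylinder, where $a$ lies between two positive constants and is H\"older continuous in space. Then $DV$ is H\"older continuous away from the parabolic boundary. The exponent and the norm depend only on $N$, $p$, the bounds for $a$, and the geometry.
\end{theorem}

\subsection{Barriers}

For a radial function $f(s)$ with $f'>0$ one computes
\begin{equation}\label{radial}
\mathcal F(f)=\kappa f\big[N(f'^{\,p-1}-1)+p\,sf'^{\,p-2}f''\big]-p'sf'(f'^{\,p-1}-1).
\end{equation}
In particular $P=a(\tau)s+b(\tau)$, with $a>0$ and $\kappa b>0$, is a solution whenever
\begin{equation}\label{ab}
\dot a=p'(1-\kappa n)\,a\,(1-a^{p-1}),\qquad \dot b=\kappa Nb\,(a^{p-1}-1).
\end{equation}
These are Barenblatt solutions shifted in time. Here $a\to1$ exponentially, and $b$ has a non-zero limit. Comparison with them shows that, for small $\eps$,
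\begin{equation}\label{stab}
E(\tau_1)\le\eps\quad\Longrightarrow\quad E(\tau)\le\gamma\eps\ \text{ for all }\tau\ge\tau_1 .
\end{equation}

More generally, let $H(s,\omega)$ be smooth for $s\ge0$ and independent of $\omega$ near $s=0$. Assume that $H$ and its derivatives up to order two with respect to $\ln s$ and $\omega$ are $O(1+s)$. Taylor's formula, together with \eqref{radial} near the origin, gives
\begin{equation}\label{barrier}
\mathcal F(P_o+\eps H)=\eps LH+O\big(\eps^2(1+s)\big).
\end{equation}
For slow diffusion we use this only for $s\le2$, and extend densities by zero beyond that region.

Suppose such a function $\bar P$, or one of the form $as+b$, satisfies $\partial_\tau\bar P\ge\mathcal F(\bar P)$ where $\kappa\bar P>0$. Then $\V(\bar P)$ is a weak sub-solution of \eqref{eq-v}, since $\V$ is non-increasing and the density and flux are Lipschitz across the origin and the free boundary. The reverse inequality gives a super-solution.

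\section{Convergence without a rate}

The following statement is essentially known, cf.~\cite{KV,ABC,BSS}. We include the argument because these references do not cover all of \eqref{range}.

\begin{proposition}\label{P:qual}
We have $E(\tau)\to0$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: Trapping.} By \eqref{data}, $u_o\le\B_{M'}(\cdot,T)$ for suitable $M'$ and $T$. Hence $u\le\B_{M'}(\cdot,\cdot+T)$.

In the fast regime, $u(\cdot,1)$ is bounded and non-trivial, so Theorem~\ref{T:H} shows that it is positive everywhere. Apply the theorem at any $x_o$. Either the ball it provides contains the origin, and then $u(x_o,1)\ge\gamma^{-1}u(0,1)$, or else $u(x_o,1)\ge\gamma^{-1}|x_o|^{-p/(q+1-p)}$. Thus $P$ is comparable to $1+s$ at time $t=1$. By comparison, from then on $P$ lies between two solutions $a_\pm s+b_\pm$ of \eqref{ab}.

\emph{Step 2: Convergence in $L^1$.} Test \eqref{eq-v} with $\Theta(g)$, where $\Theta=\arctan$. In the fast regime use the cut-offs of Section~\ref{S:sol}. In the slow regime first replace $P$ by $\min\{P,-\delta\}$ and then let $\delta\downarrow0$. The associated entropy
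\[
\int_{\R^N}\int_{v}^{v_o}\Theta\Big(\frac{z^{-\kappa}}{q\kappa}-P_o\Big)\,dz\,dy
\]
lies between $0$ and $\pi M$. Therefore
\[
\int_1^\infty\!\!\int_{\{v>0\}}v\,\Theta'(g)\,\big(A(DP)-A(Ds)\big)\cdot(DP-Ds)\,dy\,d\tau<\infty .
\]
By Step~1, the energy estimate \cite[Proposition~5.1]{BDGLS} and the compactness lemma of \cite{AL}, the translates $v(\cdot,\cdot+k)$ are relatively compact in $L^1(\R^N\times(0,1))$. The last display shows that every limit $\bar v$ satisfies $D(\bar v^{1/q})=-\bar v^{1/(p-1)}Ds$. Almost every time slice of $\bar v$ is thus radial and non-increasing, and of the form $\V(s+D)$. Its mass is $M$, so $\bar v=v_o$.

\emph{Step 3: Locally uniform convergence.} If uniformly bounded solutions converge in $L^1_{\rm loc}$ to a continuous function, they converge locally uniformly. Indeed, on a small cylinder one runs De Giorgi's iteration at positive levels slightly above the maximum, or slightly below the minimum, of the limit; cf.~\cite[Lemma~6.1]{BDGLS}. We apply this to the mass-preserving dilations of $u$. In the fast regime, Step~1 controls large $s$, and the proof is complete.

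\emph{Step 4: The support.} In the slow regime it remains to show that $\Sigma_*\le1$, where $\Sigma_*$ is the upper limit, as $\tau\to\infty$, of the maximum of $s$ on the support of $v(\cdot,\tau)$. Suppose not, and fix $\delta>0$ with $\Sigma_*-2\delta>1$ and $4\delta|\kappa|N\le p'-1$. For large $\tau$, the support lies in $\{s\le\Sigma_*+\delta\}$, and $|P|\le\delta/4$ on $\{s\ge1\}$.

Let $\Sigma(\tau)$ decrease from $\Sigma_*+2\delta$ to $\Sigma_*-\delta$ with speed $1-2^{1-p}$, and then stay constant. By \eqref{radial}, $\V\big(\frac12(s-\Sigma)\big)$ is a super-solution in $\{s>\Sigma_*-2\delta\}$. It dominates $v$ initially and near the lateral boundary. Hence the support eventually lies in $\{s\le\Sigma_*-\delta\}$, a contradiction.
\end{proof}

\section{Gradient estimates for the error}

Put $r=|y|\min\{1,h\}$. On $\{h>0\}$ we have $s\min\{1,h\}\simeq h\min\{1,s\}\simeq d(1+s)$. Consequently, for any function $\phi$,
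\begin{equation}\label{ds}
|\partial_s\phi|\le\frac{\gamma\,r|D\phi|}{d(1+s)} .
\end{equation}

\begin{proposition}\label{P:grad}
There is $K\ge1$, depending only on $N,p,q$, with the following property. Let $E\le\eps$ on $[\tau_o-1,\tau_o]$. Then at time $\tau_o$ the function $g$ is smooth where $d\ge K\eps$. There, with $\xi=\eps/d$ and $F=\partial_\tau g-Lg$,
\begin{align}
r^j|D^jg|&\le\gamma\eps(1+s),\qquad 0\le j\le3,\label{g-est}\\
|F|+r|DF|&\le\gamma\xi^2(1+s),\label{F-est}\\
\big|v\,(A(DP)-y)-v_o\mathbb MDg\big|&\le\gamma\xi^2v_o|y|.\label{flux}
\end{align}
\end{proposition}

\begin{proof}
The mass-preserving dilations act as translations in $\tau$. We may therefore take $\tau_o=0$, which means $t=\beta$ and $x=y$. Fix $y_o$, evaluate $s,h,d,r$ at this point, and put
\[
b=\B(y_o,\beta),\qquad m=\min\{1,s\},\qquad \theta=b^{q+1-p}m^{2-p}r^p .
\]
Since $b^{q+1-p}\simeq h^{1-p}$, we have $\theta\simeq d$. Define
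\[
V(z,\sigma)=\frac1m\bigg[\frac{u^q(y_o+rz,\ \beta+\theta\sigma)}{b^q}-1\bigg],
\]
and define $V_o$ in the same way from $\B$. Both functions solve
\begin{equation}\label{eq-V}
\partial_\sigma V=\Div\Big(q^{1-p}(1+mV)^{\frac{(p-1)(1-q)}q}|DV|^{p-2}DV\Big).
\end{equation}

Consider the cylinder $B_c\times(-c,0]$, with $c$ small depending only on $N,p,q$. By the formula for $\B$, on this cylinder $|V_o|\le\frac14$ and $|DV_o|\simeq1$, and the derivatives of $V_o$ of each order are bounded independently of $y_o$. The assumption on $E$ gives
\[
|V-V_o|\le\gamma\,\frac{\eps(1+s)}{hm}\le\gamma\xi .
\]
For large $K$ we thus have $|V|\le\frac12$, and the coefficient in \eqref{eq-V} lies between two positive constants.

By \cite[Chapters~III and IV, Theorem~1.1]{DB}, $V$ is H\"older continuous on a smaller cylinder, and so is the coefficient. Theorem~\ref{T:S} now bounds $DV$ in some $C^{\alpha_o}$. Interpolation yields $|DV-DV_o|\le\gamma\xi^{\alpha_o/(1+\alpha_o)}$. After enlarging $K$ we obtain $|DV|\simeq1$.

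Hence \eqref{eq-V} is uniformly parabolic along $V$, and classical theory \cite{LSU} bounds all derivatives of $V$ on a smaller cylinder. The difference $V-V_o$ then solves a homogeneous, uniformly parabolic linear equation whose coefficients are bounded together with their derivatives. It follows that $|D^j(V-V_o)(0,0)|\le\gamma\xi$ for $j\le3$. At time $\tau=0$ we have
\[
g=P_o(y_o)\big[(1+mV)^{-\kappa}-(1+mV_o)^{-\kappa}\big].
\]
Since $hm\xi\simeq\eps(1+s)$, this proves \eqref{g-est}.

In particular $|g|\le\gamma\xi h$ and $r^{j-1}|D^jg|\le\gamma\xi|Ds|$ for $1\le j\le3$. Write $A(DP)-y=\mathbb MDg+Q$. Taylor's formula gives, for $j\le2$,
\[
r^j|D^j(\mathbb MDg)|\le\gamma\xi|y|,\qquad r^j|D^jQ|\le\gamma\xi^2|y| .
\]
Together with $|v/v_o-1|\le\gamma\xi$, this is \eqref{flux}. Finally, \eqref{eq-P} shows that
\[
F=\kappa g\Div(\mathbb MDg+Q)+\kappa P_o\Div Q-Dg\cdot(\mathbb MDg+Q)-Ds\cdot Q .
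\]
Since $h|y|/r\le1+s$, estimate \eqref{F-est} follows.
\end{proof}

\section{Decay of the spherical components}

Fix $\bar\lambda\ne1$ and $\lambda'$ such that
\[
\frac1\beta<\bar\lambda<\lambda'<\frac1\beta+
\begin{cases}\kappa(N-1)/p'&\text{if }\kappa>0,\\ 1&\text{if }\kappa<0.\end{cases}
\]
Fix also $\vartheta\in(0,1)$ so small that
\begin{equation}\label{theta}
\vartheta<n+\tfrac1p-1,\qquad p\vartheta(\vartheta+1-n)<\tfrac{2N}{p'},\qquad -\kappa(1+\vartheta)<1 .
\end{equation}
This is possible because $N\ge2$ and $\kappa>-1$. We call $\mu\ge0$ \emph{admissible} if $\mu_+:=(1+\vartheta)\mu$ is smaller than $\bar\lambda$ and different from $1$, $1/\beta$ and $\lambda_2$.

In this section we assume, for an admissible $\mu$ and a small $\eps_o$, that
\begin{equation}\label{H}
E(\tau)\le\eps(\tau):=\eps_oe^{-\mu\tau}\qquad\text{for all }\tau\ge-1 .
\end{equation}
Constants may depend on $\mu$. After enlarging $K$ by the factor $e^{\bar\lambda}$, Proposition~\ref{P:grad} applies in
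\[
\mathcal O=\{\tau\ge0,\ d\ge K\eps(\tau)\}.
\]

\subsection{Three one-dimensional problems}

Decompose $g=g_0(s,\tau)+g_1(s,\tau)\cdot\omega+g_\perp$, where $g_\perp$ contains the spherical harmonics of degree at least two. Define
\[
w_0=\frac1{v_o}\fint_{B_{|y|}}(v-v_o),\qquad w_1=\partial_s\big(s^{-1/p}g_1\big),\qquad w_2=\|g_\perp\|_{L^2(\mathbb S^{N-1})}.
\]
The vector $w_1$ is treated componentwise. For $j=0,1$ let
\[
\A_jw=p\,\partial_s\Big[|\kappa|h\Big(s\,\partial_sw+\big(n+\tfrac{2j}p\big)w\Big)-sw\Big]-jw ,
\]
and let $\A_2=L_2$. To each index we attach two weights and a rate:
\[
\begin{array}{c|ccc}
j&W_j&\Phi_j&\Lambda_j\\ \hline
0&1&1&1/\beta\\
1&s^{-1/p}d^{-1}&\max\{h,1\}^{-1/p}&\bar\lambda\\
2&1+s&s^{\lambda_*/p}&\lambda_*
\end{array}
\]

\begin{lemma}\label{L:1d}
Each of the functions $w=\pm w_0,\pm w_1,w_2$ satisfies in $\mathcal O$, with the corresponding index $j$,
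\begin{equation}\label{1d}
w\le\gamma\eps W_j,\qquad \partial_\tau w-\A_jw\le\gamma\eps^2d^{-2}W_j\ \text{ where }w>0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $j=2$.} The operator $L$ commutes with the decomposition. On functions orthogonal to degrees zero and one we have $-\Delta_\omega\ge2N$. Moreover $\langle g_\perp,\partial_s^2g_\perp\rangle\le w_2\,\partial_s^2w_2$ where $w_2>0$. Hence \eqref{1d} follows from \eqref{g-est} and \eqref{F-est}.

\emph{The case $j=1$.} Let $f=s^{-1/p}g_1$, and let $F_1\cdot\omega$ be the component of $F$ of degree one. By \eqref{power},
\begin{equation}\label{eq-f}
\partial_\tau f+f=p\Big[|\kappa|h\Big(s\,\partial_sw_1+\big(n+\tfrac2p\big)w_1\Big)-sw_1\Big]+s^{-1/p}F_1 .
\end{equation}
Differentiate with respect to $s$ and use \eqref{ds}--\eqref{F-est}.

\emph{The case $j=0$.} For $s\le\frac12$, the bound $|w_0|\le\gamma\eps$ is immediate from \eqref{H}. For $s>\frac12$ we use that $v$ and $v_o$ have equal mass, and integrate over the complement of $B_{|y|}$ instead. This integral is at most $\gamma\eps|y|^Nv_o$. In the fast regime the reason is $\kappa n<1$. In the slow regime it is at most $\gamma\eps(h+\eps)^{1/|\kappa|}$, and $h\ge K\eps$.

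Next, integrate \eqref{eq-v} over $B_{|y|}$. Since $\mathbb MDg\cdot\omega=(p-1)|y|\partial_sg$, estimate \eqref{flux} gives
\begin{equation}\label{w0}
\partial_\tau w_0=-np\,\partial_sg_0+O(\eps^2d^{-2}).
\end{equation}
The spherical mean of $v-v_o$ equals $(1+\frac sn\partial_s)(v_ow_0)$. We also have $\partial_sv_o=-v_o/(|\kappa|h)$ and $v/v_o=(1+g/P_o)^{-1/\kappa}$. Expanding the last expression, we find
\begin{equation}\label{g0}
g_0=-|\kappa|h\Big(w_0+\frac sn\,\partial_sw_0\Big)+\frac sn\,w_0+e .
\end{equation}
By \eqref{ds} and \eqref{g-est}, the quadratic remainder satisfies $|e|\le\gamma\eps^2(1+s)^2/h$ and $|\partial_se|\le\gamma\eps^2d^{-2}$. Inserting \eqref{g0} into \eqref{w0} proves \eqref{1d}.
\end{proof}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{L:super}
For $j=0,1,2$ we have $\A_j\Phi_j\le-\Lambda_j\Phi_j$ on $\{d>0\}$. Moreover, there is a smooth function $\Psi_j\simeq d^{-\vartheta}W_j$ such that $\Phi_j\le\gamma\Psi_j$ and
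\begin{equation}\label{Psi}
\A_j\Psi_j+\lambda'\Psi_j\le-\gamma^{-1}d^{-1}\Psi_j+\gamma\Phi_j .
\end{equation}
\end{lemma}

\begin{proof}
We have $\A_01=-1/\beta$. The inequality for $\Phi_2$ follows from \eqref{power}, because $\lambda_*\le\lambda_2$. For $\kappa<0$ we have $\A_11=-1/\beta-1+2\kappa$. For $\kappa>0$, direct computation gives
\[
\frac{\A_1h^{-1/p}}{h^{-1/p}}=-\frac1\beta-\frac{\kappa(N-1)}{p'}-\Big(1+\frac\kappa p\Big)\frac1h .
\]
This proves the first assertion.

Near each end of the $s$-interval, let $\Psi_j$ be the power of $s$ or of $h$ that is comparable to $d^{-\vartheta}W_j$. In between, extend it as a smooth positive function. Then $\Phi_j\le\gamma\Psi_j$; for $j=2$ and $\kappa>0$ this uses $\lambda_*<p$. Since $\Phi_j>0$, it suffices to verify \eqref{Psi} near the ends.

\emph{Near $s=0$} we have $\Psi_j=s^{-b}$, where $b=\vartheta$ for $j=0,2$ and $b=1+\frac1p+\vartheta$ for $j=1$. The leading term of $\A_j\Psi_j$ is $|\kappa|s^{-b-1}$ times
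\[
pb\big(b-n-\tfrac{2j}p\big)\quad(j=0,1),\qquad pb(b+1-n)-\tfrac{2N}{p'}\quad(j=2).
\]
These numbers are negative by \eqref{theta}.

\emph{Near $h=0$}, in the slow regime, we have $\Psi_j=h^{-b}$, where $b=\vartheta$ for $j=0,2$ and $b=1+\vartheta$ for $j=1$. The leading term is $h^{-b-1}$ times
\[
pb\big(|\kappa|b-1\big)\quad(j=0,1),\qquad pb\big(|\kappa|(b+1)-1\big)\quad(j=2).
\]
These numbers are again negative by \eqref{theta}.

\emph{Near $s=\infty$}, in the fast regime, we have $|\A_j\Psi_j|\le\gamma\Psi_j$ and $\Psi_j\simeq\Phi_j$ for $j=0,1$, so \eqref{Psi} is immediate. For $j=2$ we have $L_2s=-\big(\frac1\beta+\frac{2N\kappa}{p'}\big)s+O(1)$, and \eqref{Psi} follows from the choice of $\lambda'$.
\end{proof}

\begin{lemma}\label{L:decay}
Let $w$ be continuous in $\mathcal O$, smooth where it is positive, and satisfy \eqref{1d}. If $w(\cdot,0)\le\eps_1W_j$, then in $\mathcal O$
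\[
w\le\gamma\Big(\eps_1e^{-\Lambda_j\tau}+\eps_o^{1+\vartheta}e^{-\min\{\Lambda_j,\mu_+\}\tau}\Big)d^{-\vartheta}W_j .
\]
\end{lemma}

\begin{proof}
We omit the index $j$. Put $k(\tau)=\eps_1e^{-\lambda'\tau}+\eps(\tau)^{1+\vartheta}$, so that $\dot k\ge-\lambda'k$. Let $l$ solve $\dot l+\Lambda l=\gamma k$ with $l(0)=0$, where $\gamma$ is the constant in \eqref{Psi}. By Lemma~\ref{L:super}, the function $\bar w=k\Psi+l\Phi$ satisfies
\[
\partial_\tau\bar w-\A\bar w\ge\gamma^{-1}k\,d^{-1}\Psi\ge\gamma^{-1}\eps^{1+\vartheta}d^{-1-\vartheta}W\ge\gamma^{-1}\eps^2d^{-2}W,
\]
because $d\ge\eps$ in $\mathcal O$.

At $\tau=0$ we have $w\le\gamma\bar w$. On the lateral boundary $d=K\eps$ we have $\eps W=K^\vartheta\eps^{1+\vartheta}d^{-\vartheta}W\le\gamma\bar w$. The maximum principle therefore gives $w\le\gamma\bar w$. In the fast regime one first adds the super-solution $\eta e^{\gamma\tau}(1+s)^2$ and then lets $\eta\downarrow0$.

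Since $\Lambda<\lambda'$ and $\mu_+\ne\Lambda$, both $k$ and $l$ are bounded by a constant times the bracket in the assertion.
\end{proof}

\subsection{Improvement of decay}

The functions $w_0,w_1,w_2$ control every part of $g$ except a multiple of the translation mode $s^{1/p}\omega$. To record that multiple, fix $\zeta\in C_0^\infty(\frac14,\frac34)$ with integral one and set
\[
c(\tau)=\int s^{-1/p}g_1(s,\tau)\,\zeta(s)\,ds\in\R^N .
\]

\begin{proposition}\label{P:improve}
Assume \eqref{H}. Then $|c(0)|\le\gamma\eps_o$ and, for $\tau\ge0$,
\begin{equation}\label{c-ode}
|\dot c+c|\le\gamma\big(\eps_oe^{-\bar\lambda\tau}+\eps^{1+\vartheta}\big).
\end{equation}
Moreover, let $0<\lambda\le\lambda_*$ and $\mathcal R(\tau)=\eps_oe^{-\lambda\tau}+\eps(\tau)^{1+\vartheta}$. If $|c|\le\gamma_1\mathcal R$ for $\tau\ge0$, then
\[
E(\tau)\le\gamma\mathcal R(\tau)\qquad\text{for }\tau\ge0 .
\]
Here $\gamma$ and the required smallness of $\eps_o$ depend also on $\gamma_1$.
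\end{proposition}

\begin{proof}
\emph{Step 1: The dipole.} Apply Lemma~\ref{L:decay} with $\eps_1=\gamma\eps_o$ to the functions of Lemma~\ref{L:1d}. Multiply \eqref{eq-f} by $\zeta$ and integrate the term containing $\partial_sw_1$ by parts. The bound for $w_1$ and \eqref{F-est} then give \eqref{c-ode}.

\emph{Step 2: Away from the layers.} Let $s_1\in(0,\frac18)$ be a constant to be fixed in Step~3, and take $K\eps_o\le s_1/4$. On $\{d\ge s_1/2\}$, Lemma~\ref{L:decay} yields
\[
|w_0|\le\gamma\mathcal R,\qquad |w_1|\le\gamma\mathcal Rs^{-1/p},\qquad w_2\le\gamma\mathcal R(1+s).
\]
Integrating $w_1$ and using $|c|\le\gamma_1\mathcal R$, we get $|g_1|\le\gamma\mathcal R(1+s)$.

In the variables $(\ln s,\omega)$, the operators $L$ and $\A_0$ are uniformly elliptic on this set, with bounded coefficients. For $\tau\ge1$ and $d\ge s_1$, the local $L^2$--$L^\infty$ estimate for $g_\perp$ and the interior gradient estimate for $w_0$ give
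\[
|g_\perp|\le\gamma\mathcal R(1+s),\qquad |s\,\partial_sw_0|\le\gamma\mathcal R .
\]
Here we used $\eps^2\le\mathcal R$. Now \eqref{g0} bounds $g_0$, and we arrive at
\begin{equation}\label{bulk}
|g|\le\gamma_2\mathcal R\,(1+s)\qquad\text{for }d\ge s_1,\ \tau\ge0 .
\end{equation}
For $\tau\le1$ this is simply a consequence of \eqref{H}. We may take $\gamma_2\ge1$.

\emph{Step 3: Inside the layers.} Let $H=2-s/s_1$ on $\{s\le s_1\}$. In the slow regime, also let $H=2-h/s_1$ on $\{h\le s_1\}$. Since $Ls=p(|\kappa|nh-s)$, we have $LH\le-(\gamma s_1)^{-1}$ in both regions when $s_1$ is small. Moreover $|\dot{\mathcal R}|\le\bar\lambda\mathcal R$. Thus we can fix $s_1$, depending only on $N,p,q$, such that
\[
(\partial_\tau-L)(\mathcal RH)\ge\mathcal R\qquad\text{where }H\le3 .
\]
By \eqref{barrier}, for small $\eps_o$ the densities $\V(P_o\pm4\gamma_2\mathcal RH)$ are a sub-solution and a super-solution, respectively, in these regions. They enclose $v$ at $\tau=0$ by \eqref{H}, and strictly near $\{d=s_1\}$ by \eqref{bulk}. Hence they enclose $v$ for all $\tau\ge0$. Together with \eqref{bulk}, this gives $E\le\gamma\mathcal R$.
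\end{proof}

\section{Asymptotics for the doubly non-linear equation}

\subsection{Remarks on the literature}\label{S:lit}

The closest earlier results are those of Agueh \& Blanchet \& Carrillo \cite{ABC} and of Bonforte \& Chlebicka \& Simonov \cite{BCS}. Both obtain rates in the fast regime by comparing the entropy with its linearization. The latter work treats the relative error for $q=1$, and the gradient for radial solutions. Like \cite{DD,Ag}, these papers use a Barenblatt solution with a prescribed center. Translations show that such estimates cannot, in general, go beyond $t^{-\beta}$. For $q=1$ and $p>2$, the asymptotic shape of solutions and of their supports is studied in \cite{LPV}.

Several devices above have a history. For $p=2$, the splitting into spherical harmonics appears in \cite{DM}, weighted supremum norms in \cite{DKM}, and comparison of radial mass functions in \cite{CV}. The matrix $\mathbb M$ also governs the linearization at the extremals of the Sobolev inequality \cite{FN}. Linearizing a flat solution outside a thin layer is in the spirit of Savin \cite{Sa}.

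\subsection{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:p}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Step 1: A fixed center.} Let $\lambda=\min\{1,1/\beta\}$. We claim that, for $\eps_o$ small depending only on $N,p,q$,
\begin{equation}\label{claim}
E\le\eps_o\ \text{ on }[-1,\infty)\quad\Longrightarrow\quad E(\tau)\le\gamma\eps_oe^{-\lambda\tau}\ \text{ for }\tau\ge0 .
\end{equation}
Suppose \eqref{H} holds for an admissible $\mu$. Since $\bar\lambda\ne1$ and $\mu_+\ne1$, integration of \eqref{c-ode} gives $|c|\le\gamma\mathcal R$. Proposition~\ref{P:improve} then yields
\begin{equation}\label{boot}
E(\tau)\le\gamma\eps_oe^{-\lambda\tau}+\gamma\eps_o^{1+\vartheta}e^{-(1+\vartheta)\mu\tau}.
\end{equation}

First take $\mu=0$. For a suitable $T=T(N,p,q)$ and small $\eps_o$, we get $E\le\eps_o/2$ on $[T-1,\infty)$. Iteration gives $E\le\gamma\eps_oe^{-\mu\tau}$ with $\mu=T^{-1}\ln2$.

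Now apply \eqref{boot} repeatedly, lowering $\mu$ when necessary to keep it admissible. Each application multiplies the exponent by a fixed factor larger than one, until $\mu_+\in(\lambda,\bar\lambda)$. After finitely many steps we obtain \eqref{claim}. If $c\equiv0$, the same argument proves \eqref{claim} with $\lambda=\lambda_*$.

By Proposition~\ref{P:qual}, \eqref{claim} applies after a shift of $\tau$. Hence $E\le Ce^{-\lambda\tau}$ for every solution with datum as in \eqref{data}, and in particular for every translate of $u$. If $\beta\ge1$, then $\lambda=\lambda_*$, and we take $x_*=0$.

\emph{Step 2: The asymptotic center.} Let $\beta<1$, so that $E\le Ce^{-\tau}$ and $\bar\lambda>1$. Use \eqref{c-ode} with an admissible $\mu\le1$ such that $\mu_+>1$. It shows that $c_\infty=\lim_{\tau\to\infty}e^\tau c(\tau)$ exists.

The pressure of the translate $u(\cdot+x_*,\cdot)$ is $P(y+e^{-\tau}x_*,\tau)$. By \eqref{g-est}, on $\{\frac14\le s\le\frac34\}$ its error is
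\[
g+e^{-\tau}(p's)^{1/p}\,x_*\cdot\omega+O(e^{-2\tau}).
\]
The translation therefore changes $c_\infty$ into $c_\infty+(p')^{1/p}x_*$. We choose $x_*$ so that this vanishes, and replace $u$ by its translate.

\emph{Step 3: The centered solution.} Since $c_\infty=0$, we now have
\[
c(\tau)=-\int_\tau^\infty e^{\sigma-\tau}(\dot c+c)(\sigma)\,d\sigma .
\]
Whenever \eqref{H} holds with $\mu_+>1$, this formula and \eqref{c-ode} give $|c|\le\gamma\mathcal R$ with $\lambda=\lambda_*$. Hence \eqref{boot} holds with $\lambda=\lambda_*$. Starting from $E\le Ce^{-\tau}$, finitely many applications, each after a shift of $\tau$, lead to
\[
E(\tau)\le Ce^{-\lambda_*\tau}\le Ct^{-\alpha}.
\]

\emph{Step 4: Conclusion.} In the fast regime, the last bound says $|P/P_o-1|\le Ct^{-\alpha}$, which is (i). In the slow regime, it places $v$ between the profiles $\V(P_o\pm Ct^{-\alpha})$, which is (ii). On the set described in (iii), $d$ is bounded below. There \eqref{g-est} gives $|DP-Ds|\le C_\eta t^{-\alpha}|Ds|$. Since $D(v^{1/q})=-v^{1/(p-1)}DP$, this proves (iii). The assertions for a fixed center follow in the same way from Step~1.
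\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:p}]
At $\lambda=p$ the left-hand side of \eqref{lambda2} equals $pN(p-1)$. Hence $\lambda_2-p$ has the sign of $2-p$, whereas $1/\beta-p$ has the sign of $p-2$. This identifies $\alpha$. The statement on the free boundary follows from (ii), and optimality from Theorem~\ref{T:sharp}.
\end{proof}

\subsection{Optimality}

The solutions $\B_M(x-x_o,t)$ and $\B_M(x,t+1)$ differ from $\B_M$, in the $L^1$-norm of the $q$-th powers, by amounts of order $t^{-\beta}$ and $t^{-1}$. Thus the exponent $\min\{1,\beta\}$ for a fixed center is optimal. The quadrupole rate requires a construction.

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Our examples are even in $x$. If $v$ is even and $\|v-v_o(\cdot-z)\|_{L^1}=\eta$, then $\|v_o(\cdot+z)-v_o(\cdot-z)\|_{L^1}\le2\eta$. It follows that $\min\{|z|,1\}\le\gamma\eta$, and so $\|v-v_o\|_{L^1}\le\gamma\eta$. It therefore suffices to consider $z=0$. If $\alpha=1$, take $u=\B_M(\cdot,\cdot+1)$.

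Suppose now that $\lambda_2<1/\beta$. Put
\[
a=\lambda_2/p,\qquad Y=\omega_1^2-\omega_2^2,\qquad G=e^{-\lambda_2\tau}s^aY .
\]
By \eqref{power}, $\partial_\tau G=LG$. Note that $a>1/p$, and that $a<1$ in the fast regime.

Let $v$ solve \eqref{eq-v} for $\tau\ge-1$ with initial value $\V\big(P_o+\eta G(\cdot,-1)+b_\eta\big)$. The constant $b_\eta$ is chosen so that the mass is $M$. Since $Y$ has mean zero, $b_\eta=o(\eta)$ as $\eta\downarrow0$. The solution is even, so $c\equiv0$. By \eqref{stab} and Step~1 of the previous proof,
\begin{equation}\label{upper}
E(\tau)\le\gamma\eta\,e^{-\lambda_2\tau}\qquad\text{for }\tau\ge-1 .
\end{equation}

\emph{Step 1: The interval $[-1,0]$.} Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For small $\delta>0$,
\[
\big|(\partial_\tau-L)\big(\chi(s/\delta)G\big)\big|\le\gamma\delta^{a-1}\mathbf 1_{\{s\le2\delta\}} .
\]
Because $n+\frac1p>1$, we also have
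\[
L(s+\delta)^{1/p}\ge\gamma^{-1}\delta^{\frac1p-1}\mathbf 1_{\{s\le2\delta\}}-\gamma(1+s).
\]
Hence, for a large $\Gamma$ independent of $\delta$, the functions
\[
H^\pm=\chi(s/\delta)G\pm\Gamma\delta^{a-\frac1p}\Big[\Gamma e^{\Gamma(\tau+1)}(1+s)-(s+\delta)^{1/p}\Big]
\]
satisfy, for $-1\le\tau\le0$,
\[
\pm(\partial_\tau-L)H^\pm\ge\delta^{a-\frac1p}(1+s),\qquad \pm(H^\pm-G)\ge\delta^{a-\frac1p}.
\]
By \eqref{barrier} and comparison, $v$ lies between the densities $\V(P_o+\eta H^\pm)$ once $\eta$ is small in terms of $\delta$. In particular, in $\mathcal O$ at $\tau=0$,
\[
|g-\eta G|\le\gamma\delta^{a-\frac1p}\,\eta\,(1+s).
\]

\emph{Step 2: The interval $[0,\infty)$.} By \eqref{upper}, \eqref{H} holds with $\eps_o=\gamma\eta$ and an admissible $\mu\le\lambda_2$ such that $\mu_+>\lambda_2$. Let $g_Y(s,\tau)$ be the coefficient of $Y$ in $g$. By \eqref{g-est} and \eqref{F-est}, the functions $\pm(g_Y-\eta e^{-\lambda_2\tau}s^a)$ satisfy \eqref{1d} with $j=2$. Lemma~\ref{L:decay}, with $\eps_1=\gamma\delta^{a-1/p}\eta$, gives
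\[
\big|g_Y-\eta e^{-\lambda_2\tau}s^a\big|\le\gamma\big(\delta^{a-\frac1p}+\eta^\vartheta\big)\,\eta\,e^{-\lambda_2\tau}\qquad\text{for }\tfrac14\le s\le\tfrac34 .
\]
Choose first $\delta$ and then $\eta$ small. Since $|v-v_o|\simeq|g|$ on this annulus, we obtain $\|v-v_o\|_{L^1}\ge\gamma^{-1}\eta\,e^{-\lambda_2\tau}$ for all $\tau\ge0$.

Finally, we shift time so that the solution starts at $t=0$. Its datum satisfies \eqref{data}. The shift changes $\B_M^q$ by $O(1/t)=o(t^{-\alpha})$ in $L^1$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} M.~Agueh, \emph{Asymptotic behavior for doubly degenerate parabolic equations}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 331--336.

\bibitem{ABC} M.~Agueh, A.~Blanchet and J.~A.~Carrillo, \emph{Large time asymptotics of the doubly nonlinear equation in the non-displacement convexity regime}, J. Evol. Equ. \textbf{10} (2010), 59--84.

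\bibitem{AL} H.~W.~Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{BDGLS} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao and C.~Scheven, \emph{H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations}, arXiv:2305.08539.

\bibitem{BCS} M.~Bonforte, I.~Chlebicka and N.~Simonov, \emph{Refined asymptotics for the Cauchy problem for the fast $p$-Laplace evolution equation}, arXiv preprint, 2024.

\bibitem{BSS} M.~Bonforte, N.~Simonov and D.~Stan, \emph{The Cauchy problem for the fast $p$-Laplacian evolution equation. Characterization of the global Harnack principle and fine asymptotic behaviour}, J. Math. Pures Appl. \textbf{163} (2022), 83--131.

\bibitem{CV} J.~A.~Carrillo and J.~L.~V\'azquez, \emph{Fine asymptotics for fast diffusion equations}, Comm. Partial Differential Equations \textbf{28} (2003), 1023--1056.

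\bibitem{CHSL} F.~M.~Cassanello, E.~Henriques, L.~Kurki Sch\"atzler and N.~Liao, \emph{Critical regularity for doubly nonlinear equations}, arXiv:2612.12355.

\bibitem{DD} M.~Del Pino and J.~Dolbeault, \emph{Asymptotic behavior of nonlinear diffusions}, Math. Res. Lett. \textbf{10} (2003), 551--557.

\bibitem{DKM} J.~Denzler, H.~Koch and R.~J.~McCann, \emph{Higher-order time asymptotics of fast diffusion in Euclidean space: a dynamical systems approach}, Mem. Amer. Math. Soc. \textbf{234} (2015), no.~1101.

\bibitem{DM} J.~Denzler and R.~J.~McCann, \emph{Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology}, Arch. Ration. Mech. Anal. \textbf{175} (2005), 301--342.

\bibitem{DB} E.~DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{FN} A.~Figalli and R.~Neumayer, \emph{Gradient stability for the Sobolev inequality: the case $p\ge2$}, J. Eur. Math. Soc. \textbf{21} (2019), 319--354.

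\bibitem{KV} S.~Kamin and J.~L.~V\'azquez, \emph{Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation}, Rev. Mat. Iberoamericana \textbf{4} (1988), 339--354.

\bibitem{KM} Y.~J.~Kim and R.~J.~McCann, \emph{Potential theory and optimal convergence rates in fast nonlinear diffusion}, J. Math. Pures Appl. \textbf{86} (2006), 42--67.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LPV} K.~Lee, A.~Petrosyan and J.~L.~V\'azquez, \emph{Large-time geometric properties of solutions of the evolution $p$-Laplacian equation}, J. Differential Equations \textbf{229} (2006), 389--411.

\bibitem{Ot} F.~Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations \textbf{131} (1996), 20--38.

\bibitem{Sa} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

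\bibitem{Se} C.~Seis, \emph{Invariant manifolds for the porous medium equation}, arXiv:1505.06657.

\bibitem{Ts} M.~Tsutsumi, \emph{On solutions of some doubly nonlinear degenerate parabolic equations with absorption}, J. Math. Anal. Appl. \textbf{132} (1988), 187--212.

\bibitem{Va} J.~L.~V\'azquez, \emph{Smoothing and decay estimates for nonlinear diffusion equations}, Oxford University Press, 2006.

\end{thebibliography}

\end{document}
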